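\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\titleformat{\section}[hang]{\scshape\large\bfseries\filcenter}{\S\thesection}{4pt}{}
\titleformat{\subsection}[hang]{\scshape\bfseries}{\thesubsection.}{4pt}{}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\begin{document}

\begin{center}\Large\bfseries\scshape A short proof of good bounds for skew corner-free sets\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mili\'cevi\'c and, independently, Jaber, Lovett and Ostuni showed that a subset of $[n]\times[n]$ with no three points $(x,y),(x,y+a),(x+a,y')$, $a\neq0$, has size at most $\exp(-c\log^c n)n^2$. We give a short proof which assumes only Fourier inversion and the basic inequalities for entropy. A reflection in Fourier space replaces the unbalancing step of Kelley and Meka, and Gaussian weights replace regular Bohr sets. The argument gives the exponent $1/7-o(1)$ on the logarithm.
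\end{abstract}

\section{Introduction}

A \emph{skew corner}, as defined by Pratt~\cite{Pratt}, consists of three points $(x,y),(x,y+a),(x+a,y')$. A set is \emph{skew corner-free} if all skew corners in it have $a=0$. Motivated by group-theoretic algorithms for matrix multiplication, Pratt asked for the maximum size $s(n)$ of such a set in $[n]\times[n]$.

Ordinary corners are skew corners, so the theorem of Ajtai and Szemer\'edi~\cite{AS} gives $s(n)=o(n^2)$, and Shkredov's work~\cite{Shkredov} saves a power of $\log\log n$. In the other direction, Pohoata and Zakharov~\cite{PZ} constructed examples of size $\Omega(n^{5/4})$. Beker~\cite{Beker} then proved
\[n^2\exp\big(-O(\sqrt{\log n})\big)\leq s(n)\leq O\big(n^2\log^{-\Omega(1)}n\big).\]
An upper bound of the same shape as this lower bound was found by Mili\'cevi\'c~\cite{Mil} and by Jaber, Lovett and Ostuni~\cite{JLO}, who adapted the method of Kelley and Meka~\cite{KM}. Our purpose is to give a simpler proof of their result.

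\begin{theorem}\label{main}
There is an absolute constant $c>0$ such that every skew corner-free set $A\subseteq[n]\times[n]$ satisfies $|A|\leq\exp(-c\log^c n)n^2$.
\end{theorem}

We derive it from the following statement about groups.

\begin{theorem}\label{groups}
There are absolute constants $c,N_0>0$ such that, if $G$ is an abelian group of finite order $N\geq N_0$ and $A\subseteq G\times G$ is skew corner-free, then
\[|A|\leq\exp\Big(-c\Big(\frac{\log N}{\log\log N}\Big)^{1/7}\Big)N^2.\]
\end{theorem}

\noindent\textbf{Remark.} The exponent in~\cite{JLO} is $1/12$, and the one in~\cite{Mil} is not made explicit. Theorem~\ref{main} also follows from the much harder quasipolynomial corners theorem of Jaber, Liu, Lovett, Ostuni and Sawhney~\cite{JLLOS}.

\subsection{Proof overview}

The proofs in~\cite{Mil,JLO} follow the scheme of Kelley and Meka (see also~\cite{BS}). H\"older's inequality shows that a balanced function has a large norm, and an unbalancing argument transfers this to the set itself. Sifting and an almost-periodicity theorem of Schoen and Sisask~\cite{SS}, which both papers quote, then give a density increment. All of this takes place on several nested regular Bohr sets. Our proof is also an increment argument, and it keeps the sifting step. We simplify the rest in three ways.

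The first is a \emph{reflection}. Let $f_x$ be the autocorrelation of the column of $A$ above $x$, and let $m_x$ be its mean. Put $F=\E_x f_x$ and $\sigma=\E_x m_x$, and consider
\[\Psi(z)=\E_x\big(2m_x-f_x(z-x)\big).\]
If the column above $z$ is non-empty, then $f_x(z-x)=0$ for all $x\neq z$, so $\Psi(z)\approx2\sigma$. On the other hand, passing from $f_x$ to $2m_x-f_x$ only changes the signs of some Fourier coefficients, so $|\widehat\Psi|\leq\widehat F$. The majorant inequality of Hardy and Littlewood~\cite{HL} now shows that a high even $L^p$ norm of $F$ is at least about $2\sigma$. The same inequality is applied to balanced functions in~\cite{KM,JLO}. Applying it to $\Psi$ makes unbalancing unnecessary.

The second is the use of \emph{Gaussian weights} in place of Bourgain's regular Bohr sets~\cite{Bourgain}. These weights are positive definite, and they satisfy a pointwise inequality under translation which survives convolutions and products. We never restrict $A$ to a subset or regularize its columns. Only the weights change during the iteration.

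The third is that, relative to a Gaussian weight, \emph{entropy} gives short proofs of both almost-periodicity and Chang's lemma. Thus we do not need the theorem of Schoen and Sisask.

One increment, stated as Proposition~\ref{increment}, takes four steps.
\begin{itemize}
\item[] \textbf{Step 1. Reflection.} A high moment of $F$ is large.
\item[] \textbf{Step 2. Sifting.} $F$ is large on most differences from a dense set.
\item[] \textbf{Step 3. Using almost-periodicity.} $F$ has a large average against a new weight.
\item[] \textbf{Step 4. Completing the proof.} We localize to a narrower range of columns.
\end{itemize}

Several ingredients are borrowed. Working with the averaged autocorrelation $F$ follows~\cite{JLO}, and Step 2 is the sifting of~\cite{KM}. Step 3 follows Sanders~\cite{Sanders} in combining the sampling method of Croot and Sisask~\cite{CS} with convolution powers and Chang's lemma~\cite{Chang}. Lemma~\ref{ap} is a local version of a recent result of Fei~\cite{Fei}. The resampling construction and the square-root dependence on the number of steps, which helps our exponent, are from that paper. We replace its martingale estimates by a telescoping sum of entropies. For related work see~\cite{HKL}, and~\cite{PRS}, where entropies also telescope. Lemma~\ref{chang} is a form of Lee's entropy argument~\cite{Lee}. Finally, smoothed Bohr sets appear for example in~\cite{GT}, and Lemma~\ref{gauss}(ii) is modelled on a standard inequality for Gaussians on lattices (cf.~\cite{Ban}).

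\section{Preliminaries}

Throughout, $G$ is an abelian group of order $N\geq3$, logarithms are natural, implied constants are absolute, and
\[\ell=\log N,\qquad M=\ell^2.\]
For real functions on $G$ and a character $\gamma$ we write
\[\langle f,g\rangle=\sum_x f(x)g(x),\qquad f*g(x)=\sum_y f(y)g(x-y),\qquad \widehat f(\gamma)=\sum_x f(x)\overline{\gamma(x)},\]
and $\|f\|_1=\sum_x|f(x)|$. A real function $f$ is \emph{positive definite} if $\widehat f\geq0$. Such functions are even, and they are closed under sums, products and convolutions. A \emph{measure} always means a probability measure, viewed as a function on $G$. We write $\tilde\mu(x)=\mu(-x)$, and $\mu^{*k}$ for the $k$-fold convolution of $\mu$.

We denote entropy by $H$, mutual information by $I$, and relative entropy by $\KL{\mu}{\nu}=\sum_x\mu(x)\log(\mu(x)/\nu(x))$. Besides the chain rule and the fact that conditioning does not increase entropy, we use the following textbook facts~\cite{CT}.
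\begin{itemize}
\item Pinsker's inequality: $\|\mu-\nu\|_1^2\leq2\KL{\mu}{\nu}$. In particular $\KL{\mu}{\nu}\geq0$.
\item Data processing: $\KL{\mu}{\nu}$ does not increase when both measures are pushed forward by the same map, and $I(z;z')\leq I(z;y)$ if $z,z'$ are independent given $y$.
\item If $a_1,\dots,a_m$ are independent, then $\sum_i I(u;a_i)\leq I(u;a_1,\dots,a_m)$ for any $u$.
\end{itemize}

\subsection{Gaussian weights}

\begin{defin}
A \emph{form} is a function $q=\sum_{i=1}^d c_i(1-\re\gamma_i)$, where the $\gamma_i$ are characters and $c_i\geq0$. We call $d$ its \emph{rank} and $\sum_i c_i$ its \emph{mass}. To a form we associate the measures
\[\nu_q=\frac{e^{-q}}{\sum_x e^{-q(x)}},\qquad \beta_q=\nu_{Mq}*\nu_{Mq}.\]
A function $g\geq0$ is \emph{$q$-smooth} if $g(x)\leq e^{q(h)}\sqrt{g(x+h)g(x-h)}$ for all $x,h\in G$.
\end{defin}

One should think of $\nu_q$ as a Bohr set, and of $\nu_{Mq}$ and $\beta_q$ as narrower dilates of it. Forms are even and non-negative, and they satisfy
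\begin{equation}\label{par}
q(x+h)+q(x-h)\leq2q(x)+2q(h).
\end{equation}
Indeed, for $q=1-\re\gamma$ the right side exceeds the left by $2q(x)q(h)$, and~\eqref{par} is linear in $q$.

\begin{lemma}[Properties of Gaussian weights]\label{gauss}
Let $q,q'$ be forms.
\begin{itemize}
\item[\textbf{(i)}] The function $e^{-q}$ is positive definite and $q$-smooth. If $g$ is $q$-smooth, then so is $g*u$ for any $u\geq0$. If also $g'$ is $q'$-smooth, then $gg'$ is $(q+q')$-smooth.
\item[\textbf{(ii)}] If $g$ is $q$-smooth, then $g(x+h)+g(x-h)\geq2e^{-q(h)}g(x)$.
\item[\textbf{(iii)}] If $h\sim\nu_{Mq}$, then $\E\,q(h)\leq1/\ell$ and $\Prob(q(h)>2/\ell)\leq1/N$.
\item[\textbf{(iv)}] If $q$ has rank $d$ and mass at most $W$, where $W\geq1$, then $\nu_q(0)\leq2(8W)^d/N$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(i)} Up to a positive constant, $e^{-q}$ equals $\prod_i\exp(c_i(\gamma_i+\overline{\gamma_i})/2)$, which expands as a non-negative combination of characters. Its smoothness is~\eqref{par}. The claim about $g*u$ follows from the Cauchy--Schwarz inequality, and the claim about $gg'$ is immediate.

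\textbf{(ii)} This is the AM--GM inequality.

\textbf{(iii)} Since $q(0)=0$, we have $\nu_{Mq}\leq e^{-Mq}$. Hence $M\,\E\,q(h)\leq H(h)\leq\ell$, and each point with $q>2/\ell$ has probability at most $N^{-2}$.

\textbf{(iv)} Cut the unit circle into at most $8W$ arcs of length at most $1/W$. By the pigeonhole principle, there is a set $S$ of size at least $(8W)^{-d}N$ which each $\gamma_i$ maps into a single arc. On $S-S$ we have $1-\re\gamma_i\leq1/(2W^2)$, so $q\leq1/2$ there. Thus $\sum_x e^{-q(x)}\geq|S|/2$.
\end{proof}

In particular, $\beta_q$ is positive definite and $Mq$-smooth.

\subsection{Almost-periodicity}

\begin{lemma}[Almost-periodicity]\label{ap}
Let $q$ be a form, let $K\geq1$, and let $k\leq\ell/4$ be a positive integer. For every measure $\mu$ with $\KL{\mu}{\nu_q}\leq K$, there is a positive definite measure $\rho$ such that
\[\KL{\rho}{\beta_q}=O(kK^2)\qquad\text{and}\qquad\|\tilde\mu*\mu*\rho^{*k}-\tilde\mu*\mu\|_1\leq\tfrac1{20}.\]
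\end{lemma}

\begin{proof}
If $a$ and $s$ are independent and $s$ has an even law, then~\eqref{par} gives
\begin{equation}\label{subadd}
\E\,q(a+s)\leq\E\,q(a)+\E\,q(s).
\end{equation}
Take $a\sim\mu$. Since relative entropy is non-negative and $-\log\nu_q$ differs from $q$ by a constant,
\begin{equation}\label{growth}
H(a+s)\leq-\E\log\nu_q(a+s)\leq-\E\log\nu_q(a)+\E\,q(s)\leq H(a)+K+\E\,q(s).
\end{equation}

We now construct $\rho$. Let $m=\lceil1600kK\rceil$. Take independent $z\sim\nu_{Mq}$ and $a_1,\dots,a_m\sim\mu$, and put $y=(z+a_1,\dots,z+a_m)$. Let $z'$ be a conditionally independent copy of $z$ given $y$, and let $\rho$ be the law of $t=z-z'$. It is positive definite, because $\widehat\rho(\gamma)=\E\,|\E(\gamma(z)\mid y)|^2$. By data processing, \eqref{growth} and Lemma~\ref{gauss}(iii),
\[\KL{\rho}{\beta_q}\leq I(z;z')\leq I(z;y)\leq m\big(H(a_1+z)-H(a_1)\big)\leq m(K+1)=O(kK^2).\]

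Let $\pi$ be any measure, and let $x\sim\pi$ be independent of all these variables. By symmetry, $I(x+t;a_i)$ does not depend on $i$, so
\[m\,I(x+t;a_1)\leq I(x+t;a_1,\dots,a_m)\leq H(x+t)-H(x+t\mid t,a_1,\dots,a_m)=H(\pi*\rho)-H(\pi).\]
If $x+t$ and $a_1$ were independent, their sum would have law $\pi*\rho*\mu$. Its actual law is $\pi*\mu$, because $t+a_1=y_1-z'$ has the same law as $y_1-z=a_1$. Hence, by data processing and Pinsker's inequality,
\[\|\pi*\rho*\mu-\pi*\mu\|_1^2\leq\frac2m\big(H(\pi*\rho)-H(\pi)\big).\]
Apply this with $\pi=\tilde\mu*\rho^{*j}$ for $0\leq j<k$. The entropies telescope, and the triangle and Cauchy--Schwarz inequalities give
\[\|\tilde\mu*\mu*\rho^{*k}-\tilde\mu*\mu\|_1^2\leq\frac{2k}m\big(H(\tilde\mu*\rho^{*k})-H(\tilde\mu)\big)=\frac{2k}m\big(H(\mu*\rho^{*k})-H(\mu)\big),\]
where the equality holds because $\rho$ is even. By~\eqref{par}, $\E\,q(t)\leq2\E\,q(z)+2\E\,q(z')\leq4/\ell$. Thus~\eqref{subadd} gives $\E\,q(s)\leq4k/\ell\leq1$ for $s\sim\rho^{*k}$. By~\eqref{growth}, the last display is at most $2k(K+1)/m\leq1/400$.
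\end{proof}

\subsection{Chang's lemma}

The next lemma replaces $\rho$ by a smooth measure whose Fourier coefficients are almost as large.

\begin{lemma}\label{chang}
Let $\rho$ and $\beta$ be positive definite measures such that $\beta$ is $q$-smooth and $\KL{\rho}{\beta}\leq K$. Then there are a form $r$ of rank and mass $O(K)$ and a positive definite $(q+r)$-smooth measure $\kappa$ such that $\widehat\kappa(\gamma)\geq\widehat\rho(\gamma)-\frac1{100}$ for all $\gamma$.
\end{lemma}

\begin{proof}
Put $\eta=1/200$, and start with $\kappa=\beta$ and $r=0$. While some $\gamma$ has $\widehat\kappa(\gamma)<\widehat\rho(\gamma)-2\eta$, add $\eta(1-\re\gamma)$ to $r$ and replace $\kappa$ by $\kappa e^{\eta\re\gamma}/Z$, where
\[Z=\langle\kappa,e^{\eta\re\gamma}\rangle\leq1+\eta\widehat\kappa(\gamma)+\eta^2.\]
By Lemma~\ref{gauss}(i), $\kappa$ stays positive definite and $(q+r)$-smooth. The replacement changes $\KL{\rho}{\kappa}$ by $\log Z-\eta\widehat\rho(\gamma)<-\eta^2$. As $\KL{\rho}{\kappa}\geq0$, there are at most $K/\eta^2$ replacements.
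\end{proof}

\section{Skew corner-free sets}

Fix a skew corner-free set $A\subseteq G\times G$, and let $X$ be its projection to the first coordinate. Define
\[f_x(h)=\frac1N\,\big|\{y\in G:(x,y),(x,y+h)\in A\}\big|.\]
Each $f_x$ takes values in $[0,1]$, is positive definite (being an autocorrelation), and is identically zero if $x\notin X$. The absence of skew corners says that
\begin{equation}\label{free}
f_x(z-x)=0\qquad\text{whenever } z\in X\text{ and }x\neq z.
\end{equation}
Call a pair $(q,\kappa)$ \emph{admissible} if $q$ is a form and $\kappa$ is a positive definite $q$-smooth measure. The quantity that we increase is
\[\sigma(q,\kappa)=\max_{w\in G}\sum_x\beta_q(x-w)\langle f_x,\kappa\rangle\in[0,1].\]
It plays the role of the mean square density of the columns near $w$, measured at the vertical scale $\kappa$.

\begin{proposition}\label{increment}
Let $L$ be an integer with $100\leq L\leq\ell/1000$. Suppose that $(q,\kappa)$ is admissible, that $\sigma(q,\kappa)\geq e^{-L}$, and that $\nu_{Mq}(0)\leq e^{-2L}$. Then there is an admissible pair $(q',\kappa')$ such that
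\[\sigma(q',\kappa')\geq1.4\,\sigma(q,\kappa)\]
and $q'=M^2q+r$ for a form $r$ of rank and mass $O(L^5)$.
\end{proposition}

We first deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{groups}]
Let $L=\lfloor c_0(\ell/\log\ell)^{1/7}\rfloor$, where $c_0>0$ is a small absolute constant. For large $N$ we have $100\leq L\leq\ell/1000$. It suffices to show that $|A|<e^{-L/2}N^2$, so suppose otherwise.

Let $q_0=0$ and let $\kappa_0$ be the uniform measure. Then $\sigma(q_0,\kappa_0)$ is the mean square density of the columns of $A$, which is at least $e^{-L}$ by the Cauchy--Schwarz inequality. Apply Proposition~\ref{increment} repeatedly to obtain pairs $(q_i,\kappa_i)$. As long as $i\leq3L$, the form $Mq_i$ has rank $O(L^6)$ and mass at most $\exp(O(L\log\ell))$. If $c_0$ is small enough, Lemma~\ref{gauss}(iv) therefore gives
\[\nu_{Mq_i}(0)\leq\exp\big(O(L^7\log\ell)\big)/N\leq N^{-1/2}\leq e^{-2L}.\]
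So the proposition can be applied $3L$ times. Since $1.4^3>e$, this yields $\sigma(q_{3L},\kappa_{3L})>1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Two differences of elements of $[n]$ that agree modulo $2n$ are equal. Hence $A$ is still skew corner-free in $(\mathbb Z/2n\mathbb Z)^2$, and Theorem~\ref{groups} gives $|A|\leq\exp(-\log^{1/8}n)n^2$ for all large $n$. The case $n=1$ is trivial. For the finitely many other $n$ we have $|A|\leq n^2-1$, which suffices once $c$ is small.
\end{proof}

It remains to prove the proposition. We shall use the parameters
\begin{itemize}
\item $p=20L$, the moment in Steps 1 and 2;
\item $k=200L$, the number of convolutions in Step 3.
\end{itemize}
The hypotheses ensure that $\ell\geq10^5$, and that $1/N$ and $e^{-2L}$ are both at most $e^{-100}\sigma(q,\kappa)$.

\begin{proof}[Proof of Proposition~\ref{increment}]
Write $\sigma=\sigma(q,\kappa)$, $\nu=\nu_{Mq}$ and $\beta=\beta_q=\nu*\nu$. After translating $A$ horizontally, we may assume that the maximum defining $\sigma$ is attained at $w=0$. Put
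\[\theta(x)=\langle f_x,\kappa\rangle,\qquad F=\sum_x\beta(x)f_x.\]
Thus $\langle\theta,\beta\rangle=\sigma$, and $F$ is positive definite with values in $[0,1]$.

\medskip
\noindent\textbf{Step 1. Reflection.} Define
\[\Psi(z)=\sum_x\beta(x)\,(2f_x*\kappa-f_x)(z-x).\]
Since $0\leq\widehat\kappa\leq1$ and $\widehat{f_x}\geq0$,
\[|\widehat\Psi(\gamma)|=\Big|(2\widehat\kappa(\gamma)-1)\sum_x\beta(x)\widehat{f_x}(\gamma)\overline{\gamma(x)}\Big|\leq\widehat F(\gamma).\]
As $\widehat\beta\geq0$, Fourier inversion gives
\begin{equation}\label{majorant}
\langle\Psi^p,\beta\rangle=N^{-p}\sum_{\gamma_1,\dots,\gamma_p}\widehat\Psi(\gamma_1)\cdots\widehat\Psi(\gamma_p)\,\widehat\beta(\gamma_1\cdots\gamma_p)\leq\langle F^p,\beta\rangle.
\end{equation}

We next show that $\Psi$ is close to $2\sigma$ or larger on much of $X$. Let $B=\{x:q(x)\leq8/\ell\}$. By~\eqref{par} and Lemma~\ref{gauss}(iii), $\beta(G\setminus B)\leq2/N$. As $0\leq\theta\leq1$ and $\theta$ vanishes outside $X$, we get
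\[\beta(X\cap B)\geq\sum_{x\in B}\beta(x)\theta(x)\geq\sigma-2/N.\]
The function $f_x*\kappa$ is even and $q$-smooth, with value $\theta(x)$ at $0$. So $f_x*\kappa(h)\geq e^{-q(h)}\theta(x)$ by Lemma~\ref{gauss}(ii). Now let $z\in X\cap B$. For $x\in B$ we have $q(z-x)\leq32/\ell$ by~\eqref{par}. Also, by~\eqref{free},
\[\sum_x\beta(x)f_x(z-x)\leq\beta(z)\leq\max\nu=\nu(0)\leq e^{-2L}.\]
Therefore
\[\Psi(z)\geq2e^{-32/\ell}(\sigma-2/N)-e^{-2L}\geq1.99\,\sigma.\]
Put $\lambda=1.8\,\sigma$. Since $p$ is even and $(1.99/1.8)^{20}>e^2$, inequality~\eqref{majorant} gives
\begin{equation}\label{moment}
\langle F^p,\beta\rangle\geq\tfrac12e^{-L}(1.99\,\sigma)^p\geq\lambda^p.
\end{equation}

\medskip
\noindent\textbf{Step 2. Sifting.} Choose $x\sim\beta$ and a uniform $y\in G$ independently. The random set $\{u:(x,y+u)\in A\}$ contains two given elements $u,v$ with probability $F(u-v)$. Let $T$ be the intersection of $p$ independent copies of it, so that $\Prob(u,v\in T)=F(u-v)^p$. Define
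\[S=\{h:F(h)\geq0.9\lambda\},\qquad b(T)=\sum_{\substack{u,v\in T\\u-v\notin S}}\nu(u)\nu(v).\]
Then $\E\,\nu(T)^2=\langle F^p,\beta\rangle\geq\lambda^p$ by~\eqref{moment}, while $\E\,b(T)\leq(0.9\lambda)^p$. We may therefore fix $T$ with
\[\nu(T)^2-20\,b(T)\geq(1-20\cdot0.9^p)\lambda^p\geq\lambda^p/2.\]
In particular, $\nu(T)\geq e^{-pL}$ and $b(T)\leq\nu(T)^2/20$. Let $\mu$ be $\nu$ conditioned on $T$. Then
\[\KL{\mu}{\nu}=\log\frac1{\nu(T)}\leq20L^2\qquad\text{and}\qquad(\tilde\mu*\mu)(S)\geq0.95.\]

\medskip
\noindent\textbf{Step 3. Using almost-periodicity.} Apply Lemma~\ref{ap} to $\mu$ and the form $Mq$, noting that $k\leq\ell/4$. We obtain a positive definite measure $\rho$ with $\KL{\rho}{\beta_{Mq}}=O(L^5)$ and $(\tilde\mu*\mu*\rho^{*k})(S)\geq0.9$. Consequently
\[0.81\lambda\leq\langle F,\tilde\mu*\mu*\rho^{*k}\rangle=\frac1N\sum_\gamma\widehat F(\gamma)|\widehat\mu(\gamma)|^2\widehat\rho(\gamma)^k\leq\frac1N\sum_\gamma\widehat F(\gamma)\widehat\rho(\gamma)^k.\]
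The measure $\beta_{Mq}$ is positive definite and $M^2q$-smooth. So Lemma~\ref{chang} gives an admissible pair $(q',\kappa')$ with $\widehat{\kappa'}\geq\widehat\rho-0.01$, where $q'=M^2q+r$ and $r$ has rank and mass $O(L^5)$.

If $\widehat\rho(\gamma)\geq0.99$, then $\widehat{\kappa'}(\gamma)\geq0.98$. Otherwise $\widehat\rho(\gamma)^k\leq e^{-2L}$. In both cases $\widehat\rho(\gamma)^k\leq\widehat{\kappa'}(\gamma)/0.98+e^{-2L}$. Since $\frac1N\sum_\gamma\widehat F(\gamma)=F(0)\leq1$, it follows that
\begin{equation}\label{gain}
\langle F,\kappa'\rangle\geq0.98\,(0.81\lambda-e^{-2L})\geq1.42\,\sigma.
\end{equation}

\medskip
\noindent\textbf{Step 4. Completing the proof.} The measure $\beta$ is $Mq$-smooth, and hence $q'$-smooth, because $q'\geq Mq$. Averaging Lemma~\ref{gauss}(ii) over $h\sim\nu_{Mq'}$, and using $e^{-q'}\geq1-q'$ and Lemma~\ref{gauss}(iii), we get $\beta*\nu_{Mq'}\geq(1-1/\ell)\beta$ pointwise. Applying this twice gives $\beta*\beta_{q'}\geq(1-1/\ell)^2\beta$. Finally, we bound the maximum over $w$ from below by the average over $w\sim\beta$. By~\eqref{gain},
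\[\sigma(q',\kappa')\geq\sum_x(\beta*\beta_{q'})(x)\langle f_x,\kappa'\rangle\geq(1-1/\ell)^2\langle F,\kappa'\rangle\geq1.4\,\sigma.\qedhere\]
\end{proof}

\end{document}
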